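\documentclass[12pt]{amsart}

\usepackage[all]{xy}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\QCoh}{\mathbf{QCoh}}
\newcommand{\Coh}{\mathbf{Coh}}
\newcommand{\GCoh}{\mathbf{GCoh}}
\newcommand{\Perf}{\mathbf{Perf}}
\newcommand{\dg}{\mathbf{dg}}
\newcommand{\fil}{\mathrm{fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\Spec}{Spec}
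\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\title[Microlocal Riemann-Roch for derived foliations]{Derived foliations and $G$-theory: a microlocal Grothendieck-Riemann-Roch theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To\"en and Vezzosi proved a Grothendieck-Riemann-Roch (GRR) formula for crystals along derived foliations. It applies to proper quasi-smooth morphisms and to crystals admitting a good filtration, and it holds modulo the classes of phantoms. We prove a GRR theorem in $G$-theory without these three restrictions. It is an identity between morphisms of spectra, and it keeps track of singular supports. On smooth schemes it gives their formula for all derived foliations and all coherent crystals, in unreduced $K$-theory. We show that on singular schemes the passage to $G$-theory cannot be avoided, and that a derived scheme is smooth if and only if all coherent crystals along all of its derived foliations admit good filtrations.
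\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

To a derived foliation $\F$ on a derived scheme $X$, To\"en and Vezzosi attach in \cite{tv} a cotangent stack $T^*\F$ and a filtered sheaf of dg-algebras $\D_\F$, whose modules are the crystals along $\F$. A crystal is \emph{coherent} if it is a compact object, and a \emph{good filtration} on it is a compact filtered lift. Their main theorem (\cite[Thm.~6.1.1]{tv}, see also \cite[Ch.~4]{tvbook}) is the formula
\[
Ch(f_!E)=f_!Ch(E)
\]
for a proper morphism $f:(X,\F)\to(Y,\G)$. It has three restrictions. The crystal $E$ must admit a good filtration, and whether this is automatic is left open, even for $X$ smooth. The equality holds only in the quotient $K_0^{red}(T^*\G)$ of $K_0(T^*\G)$ by the classes of \emph{phantoms}, the good filtrations on the zero crystal. Finally, $f$ must be quasi-smooth.

In this paper we remove all three restrictions by working in $G$-theory. We call a crystal \emph{$G$-coherent} if it lies in the thick subcategory $\GCoh(\F)$ generated by the crystals induced from bounded coherent complexes on $X$, and we define \emph{$G$-good filtrations} in the same way. Every coherent crystal is $G$-coherent as soon as $\OO_X$ is cohomologically bounded, for instance if $X$ is classical or quasi-smooth. If $X$ is smooth, the new notions coincide with those of \cite{tv}, whatever the singularities of $\F$.

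\medskip

\noindent\textbf{Theorem A.} Let $\F$ be a derived foliation on a derived scheme $X$.
\begin{enumerate}
\item Every $G$-coherent crystal admits a $G$-good filtration, and $\GCoh(\F)$ has a bounded $t$-structure with noetherian heart.
\item Every $G$-coherent crystal $E$ has a singular support $SS(E)\subset T^*\F$. For a closed conic subset $\Lambda\subset T^*\F$, passing to associated graded objects defines a morphism of spectra
\[
Ch:K(\GCoh_\Lambda(\F))\longrightarrow G(\Lambda),
\]
where $\GCoh_\Lambda(\F)$ consists of the crystals with $SS(E)\subset\Lambda$.
\item Induction gives an equivalence $G(X)\simeq K(\GCoh(\F))$.
\end{enumerate}

\medskip

The theorem holds for left and for right $\D_\F$-modules. The difficulty is that $\D_\F$ may have cohomology in positive degrees, so that its modules cannot be truncated in the naive way. We replace the naive truncation by a $t$-structure which deforms the standard one on the stack $T^*\F$.

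A morphism $f:(X,\F)\to(Y,\G)$ gives a correspondence
\[
T^*\F\xleftarrow{\ q\ }T^*\G\times_YX\xrightarrow{\ p\ }T^*\G,
\]
and we put $f(\Lambda):=p(q^{-1}\Lambda)$. Right crystals have a direct image $f_*$ for every $f$. Our main result is the following.

\medskip

\noindent\textbf{Theorem B.} Let $f:(X,\F)\to(Y,\G)$ be any morphism, and let $\Lambda\subset T^*\F$ be a closed conic subset whose image in $X$ is proper over $Y$. Then $f_*$ induces a homotopy commutative square of spectra
\[
\xymatrix{
K(\GCoh_\Lambda(\F))\ar[r]^-{Ch}\ar[d]_-{f_*}&G(\Lambda)\ar[d]^-{p_*q^*}\\
K(\GCoh_{f(\Lambda)}(\G))\ar[r]_-{Ch}&G(f(\Lambda)).}
\]
If $X\to Y$ is proper and quasi-smooth, the same holds for left crystals, with the functors $f_!$ and $p_!q^*$ of \cite{tv}.

\medskip

In particular, if $X$ and $Y$ are smooth, the formula of To\"en and Vezzosi holds for all coherent crystals and in $K_0(T^*\G)$ itself (Corollary \ref{csmooth}).

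One may ask whether the original formula extends to all coherent crystals on singular schemes, with no change of target. It does not. In \S\ref{scounter} we give a proper quasi-smooth $f$ and a coherent $E$ such that $Ch(f_!E)$ is not the direct image of \emph{any} class in $K_0^{red}(T^*\F)$. We also determine exactly on which schemes good filtrations always exist.

\medskip

\noindent\textbf{Theorem C.} A derived scheme $X$ is smooth if and only if every coherent crystal along every derived foliation on $X$ admits a good filtration.

\medskip

For $\D$-modules on smooth varieties, Theorem A(3) is due to Quillen \cite[\S6]{quillen}, and the GRR formula to Laumon \cite{laumon}. In that case the morphism of spectra with supports was constructed by Patel \cite{patel} (see also \cite{ap}). Once the $t$-structure is available we follow the same method, namely localization and d\'evissage for filtered modules. The idea of obtaining d\'evissage for coconnective algebras from a $t$-structure generated by induced modules comes from Burklund and Levy \cite{bl}. The weight filtrations we use are close to the baric decompositions of Halpern-Leistner \cite{hl}. Theorem C is reduced to a form of Vorst's conjecture, which we treat by the method of Corti\~nas, Haesemeyer, Walker and Weibel \cite{chw,chww}.

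Sections 1 and 2 construct the $t$-structure and compare it with that of $T^*\F$. Theorem A is proved in Sections 3 and 4, Theorem B in Section 5, and Theorem C in Section 6. Section 7 contains two applications and the counterexample.

\medskip

\noindent\textbf{Comments.} The comparison with \cite{tv} has two limits. If $\OO_X$ is unbounded, a coherent crystal need not be $G$-coherent, and Theorem B then says nothing about it. If $Y$ is singular with $\OO_Y$ bounded, the map $K_0^{red}(T^*\G)\to G_0(T^*\G)$ need not be injective. So in that case, for crystals which do have a good filtration, the formula of \cite{tv} is not a formal consequence of ours. Both formulas come from the equivalence of Proposition \ref{pdirect}(3).

\medskip

\noindent\textbf{Notations and conventions.} As in \cite{tv}, $k$ is a field of characteristic zero and derived schemes are of finite presentation over $k$. In particular they are noetherian. Functors are derived, degrees are cohomological, and $\Hom$ denotes mapping complexes. We write $\Coh^b$ for complexes with bounded coherent cohomology. For a closed subset $\Lambda$ of a derived scheme or Artin stack $T$, we put $G(\Lambda):=K(\Coh^b_\Lambda(T))$, where the subscript is a condition on supports. Here $K$ is connective $K$-theory; the non-connective version is written $\KK$.

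\section{Filtered and graded crystals}

In this section we construct a $t$-structure on filtered and on graded crystals whose weights are bounded below.

\subsection{Reminders}

Let $\F$ be a derived foliation on $X$. Its cotangent complex $\LL_\F$ is perfect and connective. Let $\T_\F$ be the dual, and let $S_\F:=\Sym_{\OO_X}(\T_\F)$, with $\T_\F$ in weight $1$. By \cite[\S3.1]{tv}, the sheaf of filtered dg-algebras $\D_\F^\fil$ satisfies
\begin{equation}\label{epbw}
F^i\D_\F=0\ \ (i<0),\qquad F^0\D_\F=\OO_X,\qquad \Gr\,\D_\F^\fil\simeq S_\F.
\end{equation}
We denote by $\QCoh(\F)$, $\QCoh^\fil(\F)$ and $\QCoh^\gr(\F)$ the $\infty$-categories of $\OO_X$-quasi-coherent modules over $\D_\F$, filtered modules over $\D_\F^\fil$, and graded modules over $S_\F$. The first is the $\infty$-category of crystals \cite[Thm.~3.2.1]{tv}. Right modules will be called \emph{right crystals}. Sections 1 to 4 use nothing but \eqref{epbw}, which also holds for the opposite algebra, so they apply to right crystals as well.

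For a filtered or graded module $M$, let $M_j\in\QCoh(X)$ be its piece of weight $j$; in the filtered case $M_j=F^jM$. Define the twist $\sigma$ by $(\sigma M)_j=M_{j-1}$. A filtered module has a natural map $t:\sigma M\to M$ and an underlying crystal $M^u=\colim_jM_j$. The functor $\Gr$ has a conservative right adjoint $\iota$, with $(\iota M')_j=M'_j$ and $t=0$. There are natural triangles
\begin{equation}\label{etri}
\sigma M\xrightarrow{\ t\ }M\longrightarrow\iota\,\Gr M,\qquad
\sigma M'[1]\longrightarrow\Gr\,\iota M'\longrightarrow M'.
\end{equation}

These structures depend only on the action of the $\infty$-category $\dg^\fil$ of filtered complexes. Indeed, the cone $k_0$ of $t:\sigma k\to k$ is a commutative algebra in $\dg^\fil$, graded crystals are $k_0$-modules in $\QCoh^\fil(\F)$, and $\Gr=k_0\otimes-$. The second triangle comes from the triangle of $k_0$-bimodules $\sigma k_0[1]\to k_0\otimes k_0\to k_0$. Therefore every colimit preserving $\dg^\fil$-linear functor is compatible with $(-)^u$, $\Gr$, $\iota$ and \eqref{etri}.

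In both the filtered and the graded case, let $I_a$ be the left adjoint of $M\mapsto M_a$. Thus $I_a(N)$ is $\sigma^a\D_\F^\fil\otimes_{\OO_X}N$ or $\sigma^aS_\F\otimes_{\OO_X}N$. We have $\Gr\,I_a=I_a$ and $I_a(N)^u=\Ind_\F(N):=\D_\F\otimes_{\OO_X}N$. The complex $I_a(N)_j$ is zero for $j<a$ and is $N$ for $j=a$. In general it is a finite extension of complexes
\[
\Sym^i(\T_\F)\otimes N\simeq\mathcal{H}om(\Sym^i\LL_\F,N).
\]
Since $\LL_\F$ is connective,
\begin{equation}\label{ebound}
N\in\QCoh(X)^{\geq c}\quad\Longrightarrow\quad I_a(N)_j\in\QCoh(X)^{\geq c}\ \text{ for all }j.
\end{equation}

\subsection{Cell decompositions}

We say that $M$ \emph{has weights $\geq a$} if $M_j=0$ for $j<a$. Let $\cQ^\fil$ and $\cQ^\gr$ consist of the modules having weights $\geq a$ for some $a$. We write $\cQ$ for either of them. For $M$ graded we put $\overline M:=\OO_X\otimes_{S_\F}M$, and for $M$ filtered we put $\overline M:=\overline{\Gr M}$. Thus $\overline{I_a(N)}$ is $N$ placed in weight $a$.

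\begin{lem}\label{lcell}
Let $M\in\cQ$ have weights $\geq a$.
\begin{enumerate}
\item $\overline M$ has weights $\geq a$, and $M_a\simeq\overline M_a$. In particular, $\overline M=0$ implies $M=0$.
\item There is a sequence $0=M^{(a-1)}\to M^{(a)}\to\cdots\to M$, functorial and exact in $M$, such that $M^{(j)}/M^{(j-1)}\simeq I_j(\overline M_j)$ and $M/M^{(j)}$ has weights $>j$. If $\overline M$ vanishes in weights $>b$, then $M^{(b)}\simeq M$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) we may assume that $M$ is graded. The fibre of $M\to\overline M$ is $S_\F^{>0}\otimes_{S_\F}M$, which has weights $>a$ by the bar resolution.

For (2), let $M^{(a)}:=I_a(M_a)$. The cone of $M^{(a)}\to M$ has weights $>a$, and its image under $M\mapsto\overline M$ is the part of $\overline M$ of weights $>a$. We repeat the construction on this cone. The last assertion follows from (1) applied to $M/M^{(b)}$.
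\end{proof}

\begin{df}
An object $M\in\cQ$ is \emph{$G$-coherent} if $\bigoplus_j\overline M_j$ lies in $\Coh^b(X)$. These objects form thick subcategories $\cC^\fil\subset\cQ^\fil$ and $\cC^\gr\subset\cQ^\gr$.
\end{df}

By Lemma \ref{lcell}, the $G$-coherent objects are exactly the finite extensions of objects $I_a(N)$ with $N\in\Coh^b(X)$. The $I_a(N)$ with $N$ perfect are compact generators of $\QCoh^\fil(\F)$. So, in the same way, the compact filtered crystals are the $M\in\cQ^\fil$ for which $\bigoplus_j\overline M_j$ is perfect.

\subsection{The \texorpdfstring{$t$}{t}-structure}

\begin{prop}\label{pt}
There is a $t$-structure on $\cQ$ with
\begin{align*}
\cQ^{\leq0}&=\{M:\overline M_j\in\QCoh(X)^{\leq0}\text{ for all }j\},\\
\cQ^{\geq0}&=\{M:M_j\in\QCoh(X)^{\geq0}\text{ for all }j\}.
\end{align*}
It has the following properties.
\begin{enumerate}
\item The functors $I_a$, $\sigma$, $\iota$ and restriction to open subsets are $t$-exact. The functor $\Gr$ has cohomological amplitude $[-1,0]$.
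\item On hearts, $\iota$ is fully faithful and its image consists of the objects killed by $t$. For $M$ in the heart of $\cQ^\fil$ we have $\iota H^0\Gr M=M/tM$ and $\iota H^{-1}\Gr M=\ker t$.
\item In the heart, a subquotient of an object of weights $\geq a$ has weights $\geq a$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lcell}, an object of $\cQ^{\leq0}$ is a colimit of finite extensions of objects $I_j(N)$ with $N$ connective. By adjunction it has no nonzero morphism to an object of $\cQ^{\geq1}$.

To truncate an object $M$ of weights $\geq a$, put $R^{a-1}:=M$, and for $j\geq a$ let $R^j$ be the cone of
\[
I_j\big(\tau^{\leq0}(R^{j-1}_j)\big)\longrightarrow R^{j-1}.
\]
This step leaves the weights $<j$ unchanged and applies $\tau^{\geq1}$ in weight $j$. So $R:=\colim_jR^j$ lies in $\cQ^{\geq1}$. The fibre of $M\to R$ is a colimit of extensions of objects $I_j(N)$ with $j\geq a$ and $N$ connective, so it lies in $\cQ^{\leq0}$. This gives the $t$-structure.

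The functor $I_a$ is $t$-exact by \eqref{ebound}. The functor $\iota$ is left $t$-exact by definition, and it is right $t$-exact by the second triangle of \eqref{etri}. The cases of $\sigma$ and of restriction are clear. Since $\iota$ is conservative, the first triangle gives the amplitude of $\Gr$ and the two formulas in (2). On hearts, $H^0\Gr$ is left adjoint to $\iota$. The counit is invertible by the second triangle, and the unit is $M\to M/tM$. This proves (2).

For (3), take a short exact sequence $0\to M'\to M\to M''\to0$ with $M\neq0$, and let $c$ be the lowest weight in which one of its terms is nonzero. By Lemma \ref{lcell}(1), the complexes $M'_c$, $M_c$, $M''_c$ are both connective and coconnective. They therefore form a short exact sequence of sheaves, and so $M_c\neq0$.
\end{proof}

From now on, $H^i(M)$ refers to this $t$-structure.

\section{Graded crystals and the cotangent stack}

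We now identify the $t$-structure on $\cQ^\gr$ geometrically. This is the source of all our finiteness results.

\subsection{Linear stacks}

Let $L$ be a connective perfect complex on $X$. The stack $\VV(L^\vee)$ sends $x:\Spec B\to X$ to the underlying space of $x^*L$, and it is a smooth Artin stack over $X$ (see \cite[\S5.1]{tv}). Suppose that $X$ is affine, and that $P\to L$ is surjective on $H^0$ with $P$ finite free. The fibre of $P\to L$ is connective and perfect, so $\VV(P^\vee)\to\VV(L^\vee)$ is a smooth surjection from an affine space over $X$. We call it a \emph{chart}. Pull-back to a chart is $t$-exact and conservative, and it detects $\Coh^b$.

\begin{lem}\label{ltor}
For a morphism $L'\to L$ of connective perfect complexes on $X$, pull-back along $\VV(L'^\vee)\to\VV(L^\vee)$ preserves $\Coh^b$.
\end{lem}

\begin{proof}
Locally on $X$, the morphism lifts to a linear map between charts. This map is the composite of its graph, which has a finite Koszul resolution, and a projection. So it has finite Tor-dimension.
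\end{proof}

The cotangent stack is $\pi:T^*\F=\VV(\T_\F)\to X$. Let $s$ be its zero section. The tautological morphism $\pi^*S_\F\to\OO_{T^*\F}$ defines a functor
\[
\rho:\QCoh^\gr(\F)\longrightarrow\QCoh(T^*\F),\qquad
\rho(M):=\OO_{T^*\F}\otimes_{\pi^*S_\F}\pi^*\Big(\bigoplus_jM_j\Big).
\]
It satisfies
\begin{equation}\label{erho}
\rho\,\sigma\simeq\rho,\qquad\rho\,I_a\simeq\pi^*,\qquad s^*\rho(M)\simeq\bigoplus_j\overline M_j.
\end{equation}

\subsection{The comparison}

\begin{prop}\label{prho}
The restriction of $\rho$ to $\cQ^\gr$ is conservative and $t$-exact. An object $M\in\cQ^\gr$ is $G$-coherent if and only if $\rho(M)\in\Coh^b(T^*\F)$.
\end{prop}

\begin{proof}
Both $\pi^*$ and $s^*$ preserve $\Coh^b$, by Lemma \ref{ltor}. So conservativity and the last assertion follow from \eqref{erho} and Lemma \ref{lcell}.

For $t$-exactness we may assume that $X=\Spec A$. We use a simplicial resolution, as in the proof of \cite[Prop.~5.1.1]{tv}. Write $\LL_\F$ as the colimit of a simplicial diagram $P_\bullet$ of finite free modules \cite[Prop.~7.2.4.11]{ha}, and put $S^m:=\Sym_A(P_m^\vee)$. Then $T^*\F$ is the $\Gm$-equivariant colimit of the $\Spec S^m$, and $\Spec S^0$ is a chart. An object $\cM$ of $\mathcal E:=\QCoh([T^*\F/\Gm])$ is thus a cartesian system of graded $S^m$-modules $\cM^m$.

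Say that $\cM$ has weights $\geq a$ if $\cM^0$ does. The objects whose weights are bounded below form a subcategory $\mathcal E^+$, which is stable under the standard truncations. The functor $\rho$ lifts to $\rho^\gr(M)=(S^m\otimes_{S_\F}M)_m\in\mathcal E$, and the right adjoint of $\rho^\gr$ is $\Gamma(\cM)=\lim_m\cM^m$.

Each $S^m$ is $A$ in weight $0$ and is zero in negative weights. So if $\cM$ has weights $\geq a$, then so do all the $\cM^m$, and the cosimplicial object $\cM^\bullet_a$ is constant. Hence $\Gamma(\cM)$ has weights $\geq a$, and $\Gamma(\cM)_a\simeq\cM^0_a$. We get an adjunction
\[
\rho^\gr:\cQ^\gr\rightleftarrows\mathcal E^+:\Gamma
\]
in which both functors preserve lower bounds on weights, and $\Gamma$ is conservative.

The unit is an equivalence on $I_a(N)$ for every $A$-module $N$. Indeed, $\Sym^i$ commutes with sifted colimits, so
\[
\lim_m\big(\Sym^i(P_m^\vee)\otimes N\big)\simeq\lim_m\Hom_A(\Sym^iP_m,N)\simeq\Sym^i(\T_\F)\otimes N.
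\]
For any $M\in\cQ^\gr$, the unit is therefore an equivalence on $M^{(j)}$. As $M/M^{(j)}$ has weights $>j$, the unit of $M$ is an equivalence in weights $\leq j$. This holds for every $j$, so $\rho^\gr:\cQ^\gr\to\mathcal E^+$ is an equivalence.

It remains to compare connective objects. If $M\in\cQ^{\gr,\leq0}$, then $\rho(M)$ is connective by Lemma \ref{lcell}(2). If $\rho(M)$ is connective, then so is $s^*\rho(M)=\bigoplus_j\overline M_j$.
\end{proof}

For $M\in\cC^\gr$, let $\Supp M\subset T^*\F$ be the support of $\rho(M)$. It is closed and \emph{conic}, that is, $\Gm$-invariant. For $M\in\cC^\fil$ put $\Supp M:=\Supp\Gr M$. Given a closed conic subset $\Lambda$, the condition $\Supp M\subset\Lambda$ defines thick subcategories $\cC^\gr_\Lambda$ and $\cC^\fil_\Lambda$.

\begin{cor}\label{cgr}
The $t$-structure of $\cQ^\gr$ restricts to a bounded $t$-structure on $\cC^\gr_\Lambda$. Its heart is noetherian, and is closed under subquotients in the heart of $\cQ^\gr$.
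\end{cor}

\begin{proof}
On hearts $\rho$ is exact and faithful. So this follows from the same facts for coherent sheaves on $T^*\F$, which can be checked on finitely many charts.
\end{proof}

\section{Good filtrations and singular supports}

In this section we lift Corollary \ref{cgr} to filtered crystals, and then forget the filtrations.

\subsection{Finiteness of filtered crystals}

\begin{prop}\label{pfil}
\begin{enumerate}
\item The $t$-structure of $\cQ^\fil$ restricts to a bounded $t$-structure on $\cC^\fil$, and $\Supp M=\bigcup_i\Supp H^i(M)$.
\item Its heart $\cA^\fil$ is noetherian.
\item If $M'$ is a subquotient of $M$ in $\cA^\fil$, then $\Supp M'\subset\Supp M$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) An object $M\in\cC^\fil$ is bounded, because the $I_a$ are $t$-exact. Since $\Gr$ has amplitude $[-1,0]$, the truncation triangles of $M$ give exact sequences
\[
0\to H^0\Gr(H^iM)\to H^i(\Gr M)\to H^{-1}\Gr(H^{i+1}M)\to0.
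\]
By Corollary \ref{cgr} the outer terms are $G$-coherent, and the union of their supports is the support of the middle term. So $\Gr(H^iM)$ is $G$-coherent, which means that $H^iM$ is. The formula for supports follows as well.

(2) We omit twists from the notation. Let $M\in\cA^\fil$. By Proposition \ref{pt}(2) and Corollary \ref{cgr}, the object $M/tM$ is noetherian. For $N\subset M$ and $r\geq0$, let $c_r(N)$ be the image of $(t^r)^{-1}(N)$ in $M/tM$. It increases with $r$ and with $N$.

Let $(N_i)$ be an ascending chain of subobjects of $M$. The family $c_r(N_i)$ has a largest member $c_{r_0}(N_{i_0})$, and each of the finitely many chains $i\mapsto c_r(N_i)$ with $r<r_0$ is eventually constant. So for $i$ large, all the $c_r(N_i)$ are independent of $i$. It suffices to show that $N\subset N'$ and $c_r(N)=c_r(N')$ for all $r$ imply $N=N'$.

The assumption gives $(t^r)^{-1}(N')\subset(t^r)^{-1}(N)+tM$, and so
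\[
N'\cap t^rM\subset N+t^{r+1}M.
\]
By induction, $N'\subset N+t^rM$ for all $r$. Thus $N'/N$ is a subquotient of $\sigma^rM$ for all $r$. It vanishes by Proposition \ref{pt}(3).

(3) By (2), the subobjects $\ker t^r$ stabilize, so $\ker t\cap t^rM=0$ for $r$ large. Hence $\ker t$ has a finite filtration whose graded pieces embed in the $t^iM/t^{i+1}M$, which are quotients of twists of $M/tM$. It follows that $\Supp M=\Supp H^0\Gr M$. Since $H^0\Gr$ is right exact, this proves (3) for quotients. For a subobject $N$, use $\Supp N\subset\Supp M\cup\Supp(M/N)$.
\end{proof}

\subsection{Existence of good filtrations}

\begin{df}
Let $\GCoh(\F)\subset\QCoh(\F)$ be the thick subcategory generated by the $\Ind_\F(N)$ with $N\in\Coh^b(X)$. Its objects are the \emph{$G$-coherent crystals}. A \emph{$G$-good filtration} on a crystal $E$ is an object $M\in\cC^\fil$ with an equivalence $M^u\simeq E$. A \emph{phantom} is an object $M\in\cC^\fil$ with $M^u=0$.
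\end{df}

The next lemma strengthens \cite[Lem.~5.2.8]{tv} in our setting, where the objects need not be compact.

\begin{lem}\label{lhom}
For $M,M'\in\cC^\fil$, the natural map
\[
\colim_r\Hom(\sigma^rM,M')\longrightarrow\Hom(M^u,M'^u)
\]
is an equivalence. In particular, $M$ is a phantom if and only if $t^r:\sigma^rM\to M$ is zero for some $r$.
\end{lem}

\begin{proof}
We may assume that $M=I_a(N)$ with $N\in\Coh^b(X)$. The map becomes
\[
\colim_j\Hom_X(N,M'_j)\longrightarrow\Hom_X(N,\colim_jM'_j).
\]
By \eqref{ebound}, the $M'_j$ all lie in $\QCoh(X)^{\geq c}$ for a single $c$. Since $X$ is noetherian, $N$ is almost perfect, and $\Hom_X(N,-)$ commutes with filtered colimits in $\QCoh(X)^{\geq c}$. For the last assertion, consider the identity of $M$.
\end{proof}

\begin{thm}\label{tgood}
Every $G$-coherent crystal admits a $G$-good filtration. There is a bounded $t$-structure with noetherian heart on $\GCoh(\F)$ for which $(-)^u:\cC^\fil\to\GCoh(\F)$ is $t$-exact.
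\end{thm}

\begin{proof}
Let $\cC\subset\GCoh(\F)$ be the full subcategory of crystals admitting a $G$-good filtration. By Lemma \ref{lhom}, each morphism of $\cC$ lifts to $\cC^\fil$ after twisting its source. So $\cC$ is stable under cones. The same lemma shows that the essential images of $\cC^{\fil,\leq0}$ and $\cC^{\fil,\geq1}$ are orthogonal. They therefore define a bounded $t$-structure on $\cC$, whose truncation triangles are the images of those of $\cC^\fil$.

A triangulated category with a bounded $t$-structure is idempotent complete \cite{lc}. So $\cC$ is thick. It contains the generators of $\GCoh(\F)$, hence is equal to it.

Let $M\in\cA^\fil$. Every subobject of $M^u$ is $N^u$ for a subobject $N\subset M$: lift the inclusion and take the image. By taking sums, an ascending chain in $M^u$ lifts to an ascending chain in $M$. So $M^u$ is noetherian.
\end{proof}

\subsection{Singular supports}

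Let $E$ be in the heart of $\GCoh(\F)$. A \emph{lattice} of $E$ is a $G$-good filtration $L\in\cA^\fil$ on which $t$ is injective. Lattices exist: choose $M\in\cA^\fil$ with $M^u\simeq E$, and divide it by $\ker t^r$ for $r$ large.

\begin{prop}\label{pss}
Among the supports of the $G$-good filtrations of a crystal $E\in\GCoh(\F)$ there is a smallest one, denoted by $SS(E)$. If $L_i$ is any lattice of $H^i(E)$, then $SS(E)=\bigcup_i\Supp L_i$.
\end{prop}

\begin{proof}
Put $\Lambda:=\bigcup_i\Supp L_i$, and let $M$ be a $G$-good filtration on $E$. The equivalence $L_i^u\simeq H^i(M)^u$ lifts to a morphism $\sigma^rL_i\to H^i(M)$. Its kernel is a phantom on which $t$ is injective, so it is zero. Proposition \ref{pfil} now gives $\Lambda\subset\Supp M$.

Conversely, the essential image of $\cC^\fil_\Lambda$ is stable under cones and shifts, by Lemma \ref{lhom}. It contains the $H^i(E)$, so it contains $E$.
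\end{proof}

We call $SS(E)$ the \emph{singular support} of $E$. The subcategory $\GCoh_\Lambda(\F)$ defined by $SS(E)\subset\Lambda$ is the essential image of $\cC^\fil_\Lambda$. It inherits a bounded $t$-structure, so it is thick.

\section{Characteristic cycles}

We now show that phantoms contribute nothing to $G$-theory, and we complete the proof of Theorem A.

\subsection{The localization sequence}

Fix a closed conic subset $\Lambda\subset T^*\F$. By \eqref{etri}, $\iota$ sends $\cC^\gr_\Lambda$ to $\cC^\fil_\Lambda$.

\begin{prop}\label{ploc}
There is a cofibre sequence of spectra
\[
K(\cC^\gr_\Lambda)\xrightarrow{\ \iota\ }K(\cC^\fil_\Lambda)\xrightarrow{\ (-)^u\ }K(\GCoh_\Lambda(\F)).
\]
\end{prop}

\begin{proof}
Let $\mathcal P\subset\cC^\fil_\Lambda$ consist of the phantoms. For $M\in\cC^\fil_\Lambda$, the cones of the maps $t^r:\sigma^rM\to M$ lie in $\mathcal P$, and the functor $\colim_r\Hom(\sigma^rM,-)$ vanishes on $\mathcal P$. So this functor computes morphisms in the Verdier quotient, and Lemma \ref{lhom} gives $\cC^\fil_\Lambda/\mathcal P\simeq\GCoh_\Lambda(\F)$. The three categories are idempotent complete and the quotient functor is essentially surjective. The localization theorem \cite{bgt} thus gives the required cofibre sequence with $K(\mathcal P)$ as first term.

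The $t$-structure restricts to a bounded one on $\mathcal P$, and $\iota:\cC^\gr_\Lambda\to\mathcal P$ is $t$-exact. On hearts, $\iota$ is the inclusion of the objects killed by $t$ into the objects killed by a power of $t$. Each of the latter has the finite filtration $t^iM$. By d\'evissage \cite[\S5, Thm.~4]{quillen}, $\iota$ is an equivalence on the $K$-theory of the hearts. The connective $K$-theory of a stable $\infty$-category with a bounded $t$-structure is that of its heart \cite{barwick}. Hence $K(\cC^\gr_\Lambda)\simeq K(\mathcal P)$.
\end{proof}

\subsection{The characteristic cycle}

Applying $\rho$ to the second triangle of \eqref{etri} gives a triangle of exact functors $\cC^\gr_\Lambda\to\Coh^b_\Lambda(T^*\F)$,
\begin{equation}\label{enull}
\rho[1]\longrightarrow\rho\circ\Gr\circ\iota\longrightarrow\rho.
\end{equation}
By the additivity theorem, it determines a null-homotopy of $K(\rho\circ\Gr\circ\iota)$. This null-homotopy is natural with respect to exact functors which are compatible with \eqref{enull}.

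\begin{df}\label{dch}
The \emph{characteristic cycle}
\[
Ch:K(\GCoh_\Lambda(\F))\longrightarrow G(\Lambda)
\]
is the morphism induced on the cofibre in Proposition \ref{ploc} by $K(\rho\circ\Gr)$ and this null-homotopy.
\end{df}

Thus $Ch(E)=[\rho(\Gr M)]\in G_0(\Lambda)$ for every $G$-good filtration $M$ on $E$ with support in $\Lambda$. One may take $\Lambda=SS(E)$.

Suppose that $\OO_X$ is bounded, so that $\Perf(X)\subset\Coh^b(X)$. Then coherent crystals are $G$-coherent and good filtrations are $G$-good. Taking $E=0$ above, we see that $K_0(T^*\F)\to G_0(T^*\F)$ factors as
\begin{equation}\label{ered}
K_0(T^*\F)\twoheadrightarrow K_0^{red}(T^*\F)\longrightarrow G_0(T^*\F).
\end{equation}
The second map sends the characteristic cycle of \cite{tv}, when it is defined, to ours.

\begin{thm}\label{tquillen}
The morphism $\Ind_\F:G(X)\to K(\GCoh(\F))$ is an equivalence, with inverse $s^*\circ Ch$.
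\end{thm}

\begin{proof}
Apply Lemma \ref{lcell}(2) and additivity to the objects for which $\overline M$ has weights in a fixed finite interval, and pass to the colimit over intervals. This shows that the functors $I_a$ identify $\bigoplus_{a\in\ZZ}G(X)$ with $K(\cC^\gr)$ and with $K(\cC^\fil)$. Since $\iota I_a(N)$ is the cone of $I_{a+1}(N)\to I_a(N)$, the morphism $\iota$ becomes $1-\sigma$. The summand of index $0$ maps by an equivalence to the cofibre of $1-\sigma$. So $\Ind_\F$ is an equivalence by Proposition \ref{ploc}. Finally, $s^*\circ Ch\circ\Ind_\F\simeq s^*\pi^*\simeq\mathrm{id}$.
\end{proof}

\section{The GRR theorem}

In this section we prove Theorem B, treating its two cases together.

\subsection{Direct images}

Let $f:(X,\F)\to(Y,\G)$ be a morphism, with underlying map $g:X\to Y$. The morphism $g^*\LL_\G\to\LL_\F$ defines $q:T^*\G\times_YX\to T^*\F$, and $p$ is the projection to $T^*\G$. By \cite[\S4]{tv},
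\[
\D_f:=\OO_X\otimes_{g^{-1}\OO_Y}g^{-1}\D_\G^\fil
\]
is a filtered $(\D_\F^\fil,g^{-1}\D_\G^\fil)$-bimodule. Its associated graded is $g^*S_\G$, on which $S_\F$ acts through $\T_\F\to g^*\T_\G$. Tensoring with $\D_f$ defines the pull-back $f^!$ of left crystals. We consider two cases.

\smallskip

\noindent\emph{Case $(*)$.} The map $g$ is arbitrary and crystals are right crystals. We put
\[
f_*M:=g_*\big(M\otimes_{\D_\F^\fil}\D_f\big),
\]
and we use the same formula for unfiltered and for graded modules.

\smallskip

\noindent\emph{Case $(!)$.} The map $g$ is proper and quasi-smooth, of relative dimension $d$, and crystals are left crystals. The functor $f_!$ is the left adjoint of $f^!$ \cite[Lem.~4.1.1]{tv}. The left adjoint of $g^*$ is $g_!=g_*(-\otimes\omega_{X/Y})[d]$, and $p_!$ is given by the same formula.

\smallskip

We write $\diamond$ for either $*$ or $!$. In case $(!)$, the next proposition is essentially contained in \cite{tv}.

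\begin{prop}\label{pdirect}
\begin{enumerate}
\item The functor $f_\diamond:\QCoh^\fil(\F)\to\QCoh^\fil(\G)$ is well defined, preserves colimits and is $\dg^\fil$-linear. It induces the unfiltered and the graded versions of $f_\diamond$.
\item We have $f_\diamond\circ I_a\simeq I_a\circ g_\diamond$.
\item On graded crystals there is an equivalence $\rho\circ f_\diamond\simeq p_\diamond q^*\circ\rho$, linear over graded complexes.
\end{enumerate}
\end{prop}

\begin{proof}
Consider case $(*)$. On a noetherian space the sheaf condition reduces to Mayer-Vietoris squares, so colimits of sheaves of complexes are computed on sections. Hence $g_*$, and with it $f_*$, preserves colimits and is $\dg^\fil$-linear on all sheaves of modules. Each $F^j\D_\G$ is a perfect left $\OO_Y$-module by \eqref{epbw}, so the projection formula gives
\[
f_*I_0(N)\simeq g_*\big(N\otimes_{g^{-1}\OO_Y}g^{-1}\D_\G^\fil\big)\simeq g_*(N)\otimes_{\OO_Y}\D_\G^\fil.
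\]
This is (2). The $I_a(N)$ generate under colimits, so $f_*$ preserves quasi-coherence, and (1) follows.

For (3), let $\pi':T^*\G\times_YX\to X$ be the projection, and let $\rho'$ be the analogue of $\rho$ for graded $g^*S_\G$-modules. By construction,
\[
q^*\rho(M)\simeq\rho'(M\otimes_{S_\F}g^*S_\G),\qquad p^*\rho\simeq\rho'g^*.
\]
The second equivalence gives by adjunction a transformation $\rho\,g_*\to p_*\rho'$ of colimit preserving functors, linear over graded complexes. On the generator $\sigma^aN\otimes g^*S_\G$ it is the base change equivalence $\pi^*g_*N\simeq p_*\pi'^*N$. So it is an equivalence, and (3) follows.

Consider case $(!)$. The functor $f^!$ is $\dg^\fil$-linear, and $\dg^\fil$ is generated under colimits by invertible objects. So the left adjoint $f_!$ is also linear. The rest of (1) is \cite[Cor.~4.2.1]{tv}, and (2) is \cite[Prop.~4.1.4]{tv}. The graded $f^!$ is $g^*$ followed by restriction along $S_\F\to g^*S_\G$. Its left adjoint is therefore
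\[
M\longmapsto g_!(g^*S_\G\otimes_{S_\F}M)\simeq f_*(M\otimes\omega_{X/Y})[d].
\]
So (3) follows from case $(*)$.
\end{proof}

\subsection{The GRR formula}

Let $\Lambda\subset T^*\F$ be closed and conic. In a chart, $\Lambda$ contains the origin of each fibre that it meets. So its image in $X$ is the closed subset $Z:=s^{-1}(\Lambda)$.

Suppose that $Z$, with its reduced structure, is proper over $Y$. Then $q^{-1}\Lambda$ is closed in $T^*\G\times_YZ$, which is proper over $T^*\G$. So $f(\Lambda):=p(q^{-1}\Lambda)$ is closed and conic. By Lemma \ref{ltor} and the coherence of proper direct images, we get a functor
\[
p_\diamond q^*:\Coh^b_\Lambda(T^*\F)\longrightarrow\Coh^b_{f(\Lambda)}(T^*\G).
\]

\begin{thm}\label{tgrr}
Assume that we are in case $(*)$ or in case $(!)$, and that $Z$ is proper over $Y$. Then $f_\diamond$ sends $\GCoh_\Lambda(\F)$ to $\GCoh_{f(\Lambda)}(\G)$, and there is a homotopy
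\[
Ch\circ f_\diamond\simeq p_\diamond q^*\circ Ch
\]
of morphisms of spectra $K(\GCoh_\Lambda(\F))\to G(f(\Lambda))$.
\end{thm}

\begin{proof}
Let $M$ be a $G$-coherent filtered or graded crystal along $\F$, with support in $\Lambda$. By \eqref{erho}, each $\overline M_j$ is supported on $Z$, so $g_\diamond\overline M_j\in\Coh^b(Y)$. By Lemma \ref{lcell} and Proposition \ref{pdirect}(2), $f_\diamond M$ is $G$-coherent. By Proposition \ref{pdirect}(1) and (3), its support lies in $f(\Lambda)$. Every object of $\GCoh_\Lambda(\F)$ is of the form $M^u$ for such a filtered $M$, and this proves the first assertion.

Proposition \ref{pdirect} also gives a commutative diagram
\[
\xymatrix@C=3em{
\cC^\gr_\Lambda(\F)\ar[r]^-{\iota}\ar[d]_-{f_\diamond}&\cC^\fil_\Lambda(\F)\ar[r]^-{\rho\,\Gr}\ar[d]_-{f_\diamond}&\Coh^b_\Lambda(T^*\F)\ar[d]^-{p_\diamond q^*}\\
\cC^\gr_{f(\Lambda)}(\G)\ar[r]_-{\iota}&\cC^\fil_{f(\Lambda)}(\G)\ar[r]_-{\rho\,\Gr}&\Coh^b_{f(\Lambda)}(T^*\G).}
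\]
This diagram is compatible with the triangles \eqref{enull} of its two rows. Indeed, $f_\diamond$ is $\dg^\fil$-linear, so it respects \eqref{etri}. The equivalence of Proposition \ref{pdirect}(3) is linear over graded complexes, so it respects the identification $\rho\,\sigma\simeq\rho$. After applying $K$, the diagram is thus compatible with the null-homotopies in Definition \ref{dch}. Passing to the cofibres of $\iota$ and using Proposition \ref{ploc} gives the required homotopy.
\end{proof}

\begin{cor}\label{csmooth}
Let $\F$ be any derived foliation on a smooth scheme $X$.
\begin{enumerate}
\item Every coherent crystal along $\F$ admits a good filtration, and $K_0(T^*\F)\to K_0^{red}(T^*\F)$ is bijective.
\item If $f:(X,\F)\to(Y,\G)$ is proper and $Y$ is smooth, then for every coherent crystal $E$,
\[
Ch(f_!E)=p_!q^*Ch(E)\qquad\text{in }K_0(T^*\G).
\]
The equality holds already in $K$-theory with supports in $f(SS(E))$.
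\end{enumerate}
\end{cor}

\begin{proof}
Both $X$ and $T^*\F$ are smooth and quasi-compact, so $\Perf=\Coh^b$ on each. Hence $G$-coherent means coherent, $G$-good means good, and the composite \eqref{ered} is bijective. Together with Theorem \ref{tgood} this gives (1). A morphism between smooth schemes is quasi-smooth, so (2) is case $(!)$ of Theorem \ref{tgrr}.
\end{proof}

\section{Good filtrations and smoothness}

In this section we return to the $\infty$-category $\Coh(\F)$ of compact crystals and to good filtrations in the sense of \cite{tv}, and we prove Theorem C.

\subsection{The obstruction}

Recall from \cite{tv} that a \emph{finite cell} crystal is one obtained by finitely many cones and shifts from the $\Ind_\F(N)$ with $N$ perfect.

\begin{prop}\label{pobs}
For any $(X,\F)$ and $E\in\Coh(\F)$, the following are equivalent.
\begin{enumerate}
\item $E$ admits a good filtration.
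\item $E$ is a finite cell crystal.
\item The class of $E$ is in the image of $\Ind_\F:K_0(X)\to K_0(\Coh(\F))$.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma \ref{lcell} shows that (1) implies (2), and the converse is \cite[Prop.~5.2.5]{tv}. The finite cell crystals form a dense triangulated subcategory of $\Coh(\F)$. By \cite[Thm.~2.1]{thomason}, an object belongs to a dense subcategory if and only if its class comes from $K_0$ of that subcategory. So (2) and (3) are equivalent.
\end{proof}

One direction of Theorem C is Corollary \ref{csmooth}(1). For the other we only need \emph{abelian} foliations. For every connective perfect complex $L$ on $X$, the algebra $\Sym(L[1])$ with zero mixed structure is a derived foliation, and its sheaf of differential operators is $\Sym(L^\vee)$ \cite[Ex.~3.1.2]{tv}.

For $W\in\QCoh(X)$, let $\KK(X;W)$ be the $K$-theory of the compact $\Sym(W)$-modules in $\QCoh(X)$. The morphism $\KK(X)\to\KK(X;W)$ is split by the augmentation. Let $\widetilde\KK(X;W)$ be its cofibre. By Proposition \ref{pobs}, Theorem C is a consequence of the following statement.

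\begin{thm}\label{tconverse}
Suppose that $\pi_0\widetilde\KK(X;L^\vee)=0$ for every connective perfect complex $L$ on $X$. Then $X$ is smooth.
\end{thm}

This follows from Lemmas \ref{llocal}, \ref{lnil} and \ref{lvorst} below, applied in turn.

\subsection{Reduction to Bass groups}

\begin{lem}\label{llocal}
Under the hypothesis of Theorem \ref{tconverse}, for every affine open $j:U\hookrightarrow X$ and all $m,r\geq0$ we have
\[
\pi_0\widetilde\KK(U;W_U)=0,\qquad\text{where }W_U:=\OO_U^m\oplus\OO_U[-1]^r.
\]
\end{lem}

\begin{proof}
Put $W:=j_*W_U$. We first show that $W$ is a filtered colimit of complexes $L^\vee$ with $L$ connective and perfect. It is the filtered colimit of all the perfect complexes $P$ mapping to it. So it suffices to factor each $P\to W$ through such an $L^\vee$, for these then form a filtered cofinal subcategory.

View $P\to W$ as a class in $H^0(X,P^\vee\otimes W)$. The functor $-\otimes W\simeq j_*(j^*(-)\otimes W_U)$ is left $t$-exact. So the class lifts to $H^0(X,\tau^{\leq0}(P^\vee)\otimes W)$. Every connective quasi-coherent complex on $X$ is a filtered colimit of connective perfect complexes \cite[\S9.6.1]{sag}. The class therefore lifts to $H^0(X,L\otimes W)$ for some connective perfect $L\to P^\vee$. This is the required factorization $P\to L^\vee\to W$.

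The functor $\widetilde\KK(X;-)$ commutes with filtered colimits, so $\pi_0\widetilde\KK(X;W)=0$.

Now $\Sym(W)=\OO_X\oplus j_*\Sym^{>0}(W_U)$. Hence $\Sym(W)\otimes P\simeq P$ for every perfect $P$ supported on $X\setminus U$. These objects generate the $\Sym(W)$-modules supported on $X\setminus U$. So extension of scalars along $\OO_X\to\Sym(W)$ is an equivalence on compact objects supported on $X\setminus U$. The localization sequences \cite{neeman,bgt} for $\OO_X$ and for $\Sym(W)$ then give $\widetilde\KK(X;W)\simeq\widetilde\KK(U;W_U)$.
\end{proof}

Let $H$ be a localizing invariant of $k$-linear stable $\infty$-categories. Let $z$ have degree $0$ and $\eta$ have degree $1$. We write $NH(\mathcal B)$ and $\nu H(\mathcal B)$ for the cofibres of the split morphisms
\[
H(\mathcal B)\to H(\mathcal B\otimes\Perf(k[z])),\qquad H(\mathcal B)\to H(\mathcal B\otimes\Perf(k[\eta])).
\]
Both $NH$ and $\nu H$ are again localizing invariants.

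\begin{lem}\label{lnil}
If $U=\Spec A$ satisfies the conclusion of Lemma \ref{llocal}, then
\begin{equation}\label{ebass}
\pi_rN^n\KK(A)=0\qquad\text{for all }r\geq0\text{ and }n\geq\max(r,1).
\end{equation}
\end{lem}

\begin{proof}
We have $\nu H\simeq NH[-1]$, by the usual proof of the fundamental theorem of $K$-theory, which we recall. The skyscraper sheaf $\OO_\infty$ identifies $\Perf(k[\eta])$ with the perfect complexes on $\mathbb P^1$ supported at $\infty$. So there is a fibre sequence
\[
H(\mathcal B\otimes\Perf(k[\eta]))\to H(\mathcal B\otimes\Perf(\mathbb P^1))\to H(\mathcal B\otimes\Perf(k[z])).
\]
The middle term is the sum of two copies of $H(\mathcal B)$, given by $\OO_\infty$ and $\OO$. Cancelling the first copy leaves a fibre sequence $\nu H(\mathcal B)\to H(\mathcal B)\to H(\mathcal B\otimes\Perf(k[z]))$, as claimed.

For $m+r\geq1$, the spectrum $\nu^rN^m\KK(A)\simeq N^{m+r}\KK(A)[-r]$ is a direct summand of $\widetilde\KK(U;W_U)$. Taking $\pi_0$ gives \eqref{ebass}.
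\end{proof}

\subsection{End of the proof}

For classical schemes the next lemma follows from \cite[Thm.~0.1]{chw} and \cite[Thm.~0.1]{chww}. We check that the method of these papers also detects derived structures.

\begin{lem}\label{lvorst}
If \eqref{ebass} holds for every affine open $\Spec A\subset X$, then $X$ is smooth.
\end{lem}

\begin{proof}
For a presheaf of spectra $H$, let $H^{cdh}$ be the cdh sheafification of its restriction to classical $k$-schemes of finite type. Let $\Phi(H)$ be the fibre of $H(A)\to H^{cdh}(H^0A)$. Since cdh descent is a Mayer-Vietoris condition, $\Phi$ commutes with colimits. By resolution of singularities, $H^{cdh}=0$ if $H$ vanishes on smooth schemes.

Write $HH$ and $HN$ for Hochschild and negative cyclic homology over $\QQ$. The fibre $K^{inf}$ of the Chern character $\KK_\QQ\to HN$ is a \emph{truncating} invariant: it takes the same value on a connective algebra and on its $H^0$. Every truncating invariant satisfies cdh descent (see \cite{lt} for both facts). As $N^nK^{inf}$ is also truncating, $\Phi(N^nK^{inf})=0$. For $n\geq1$, $N^n\KK_\QQ$ vanishes on smooth schemes. We obtain
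\[
N^n\KK(A)_\QQ\simeq\Phi(N^n\KK_\QQ)\simeq\Phi(N^nHN).
\]

The mixed complex $HH(\QQ[z])$ is the sum of $\QQ$ and of the free mixed complexes spanned by $z^e$ and $z^{e-1}dz$, for $e\geq1$. The K\"unneth formula gives natural equivalences
\[
NHN\simeq\bigoplus_{e\geq1}HH[1],\qquad NHH\simeq\bigoplus_{e\geq1}\big(HH\oplus HH[1]\big).
\]
So $HH[i]$ is a retract of $N^nHN$ for $1\leq i\leq n$. Taking $n$ large in \eqref{ebass}, we get $\pi_{r-i}\Phi(HH)=0$ for all $r\geq0$ and $i\geq1$. Thus $\Phi(HH)=0$.

Since $HH(-/k)\simeq HH\otimes_{HH(k)}k$, we also have $\Phi(HH(-/k))=0$. By the Hochschild-Kostant-Rosenberg decomposition, this says that
\begin{equation}\label{ehkr}
\textstyle\bigwedge^i\LL_{A/k}\simeq R\Gamma_{cdh}(\Spec H^0A,\Omega^i_{/k})\qquad\text{for all }i\geq0.
\end{equation}
The right hand side is $\Omega^i_{H^0A/k}$ if $H^0A$ is smooth \cite[Cor.~2.5]{chw}. In general it vanishes for $i>\dim H^0A$, by resolution of singularities and induction on the dimension \cite[\S2]{chww}.

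Let $x\in X$ be a closed point, and let $d$ be the dimension of the classical truncation of $X$ at $x$. Choose a neighbourhood $\Spec A$ of $x$ of dimension $d$. Taking $H^0$ in \eqref{ehkr} gives $\Omega^{d+1}_{H^0A/k}=0$. So the cotangent space at $x$ has dimension at most $d$, and $H^0A$ is smooth at $x$. The classical truncation of $X$ is therefore smooth. Finally, \eqref{ehkr} for $i=0$ gives $A\simeq H^0A$, so $X$ is equal to its truncation.
\end{proof}

\section{Examples and applications}

\subsection{An index formula}

Let $(X,\F)$ be arbitrary, and let $E$ be a $G$-coherent right crystal such that $Z=s^{-1}(SS(E))$ is proper over $k$. Apply case $(*)$ of Theorem \ref{tgrr} to the projection to $\Spec k$. Here $\D_f=\OO_X$ and $q=s$. Let $\tau_Z:G_0(Z)\to CH_*(Z)_\QQ$ be the Baum-Fulton-MacPherson transformation, which commutes with proper direct images \cite[Thm.~18.3]{fulton}.

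\begin{cor}
The complex $R\Gamma(X,E\otimes_{\D_\F}\OO_X)$ has finite dimensional total cohomology, and its Euler characteristic is
\[
\int_Z\tau_Z\big(s^*Ch(E)\big).
\]
\end{cor}

In contrast with \cite[Cor.~6.1.2 and Thm.~6.2.2]{tv}, no filtration is assumed, and $X$ need not be quasi-smooth or have a quasi-smooth compactification.

\subsection{Multiplicities and induced \texorpdfstring{$\D$}{D}-modules}

Let $E$ be in the heart of $\GCoh(\F)$, with lattice $L$. By Proposition \ref{pt}(2), $\rho(\Gr L)$ is a coherent sheaf, and its support is $SS(E)$. Its generic lengths along the components of $SS(E)$, computed in charts, are positive, and they depend only on $Ch(E)\in G_0(SS(E))$. So $Ch(E)$ determines an effective cycle. For $\D$-modules on a smooth variety our $t$-structure is the standard one, and we recover the usual characteristic variety and cycle.

Now let $X$ be smooth of pure dimension $n$, and apply Corollary \ref{csmooth} to the morphism from $\F$ to the final foliation $*_X$. Here $q:T^*X\to T^*\F$ is dual to the anchor and $p$ is the identity.

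\begin{cor}
For every coherent crystal $E$ along $\F$, the characteristic variety of $\D_X\otimes_{\D_\F}E$ is contained in $q^{-1}(SS(E))$. If this subset has dimension at most $n$, then the cohomology modules of $\D_X\otimes_{\D_\F}E$ are holonomic, and the alternating sum of their characteristic cycles is the $n$-dimensional cycle of $q^*Ch(E)$.
\end{cor}

Supports are essential here. On $X=\mathbb A^n$ with $n\geq1$, every holonomic module has class zero in $K_0(T^*X)=\ZZ$.

\subsection{Failure of the formula in \texorpdfstring{$K$}{K}-theory}\label{scounter}

Let $X=\Spec A$, where $A=k[\epsilon]$ and $\epsilon$ has degree $-1$. It is proper and quasi-smooth over $k$, of dimension $-1$. Let $\F=*_X$, and let $f$ be the projection to $\Spec k$. Then $\D_\F$ is the Weyl dg-algebra on the odd generators $\epsilon$ and $\partial/\partial\epsilon$, that is, $\mathrm{End}_k(A)$. This example is known from \cite{beraldo}; see \cite[Rmk.~3.1.3]{tv}.

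The functor $f^!$ sends $k$ to $\OO_X=A$, so it is the Morita equivalence, and $f_!$ is its inverse. Hence $E=\OO_X$ is a coherent crystal, $f_!E\simeq k$, and
\[
Ch(f_!E)=1\in K_0^{red}(\Spec k)=\ZZ.
\]
On the other hand, the push-forward $K_0(T^*\F)\to\ZZ$ is $g_!s^*$. It factors through $K_0(X)$, which is generated by $[A]$, and $g_!A\simeq A[-1]$ has Euler characteristic $0$. So this push-forward is zero, and we have proved the following.

\begin{prop}
For this proper quasi-smooth morphism $f$ and this coherent crystal $E$, no class $c\in K_0^{red}(T^*\F)$ satisfies $f_!(c)=Ch(f_!E)$. In particular, no extension of $Ch$ to all coherent crystals, with values in $K_0^{red}$, satisfies the GRR formula.
\end{prop}

Theorem B does apply to this example. We have $\Ind_\F(k)\simeq\OO_X[-1]$, so $Ch(E)=-\pi^*[k]$ in $G_0(T^*\F)$. Its direct image is $-\chi(k[-1])=1$, as it should be.

\end{document}
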